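# Optimal Inference in Transelliptical Graphical Models with One Sparse Column

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study confidence intervals for an entry $\Omega_{ab}$ of the latent precision matrix of a $p$-dimensional transelliptical distribution, given $n$ observations. Barber and Kolar bound the error of the normal approximation for their ROCKET estimator by a multiple of $k\log(p)/\sqrt n$. They assume that columns $a$ and $b$ are both $k$-sparse and that Kendall's tau satisfies a nondegeneracy condition. We obtain the rate $k\log(e+p/n)/\sqrt n$ when only one of the two columns is sparse, and we prove that the nondegeneracy condition always holds for $p\ge3$. A matching lower bound shows that this rate is minimax optimal for all $k\ge 3$ once $p/n$ exceeds a constant. Thus, when $p/n\to\infty$, uniformly asymptotically normal inference at the root-$n$ scale is possible if and only if $k\log(p/n)=o(\sqrt n)$. When $p/n\to0$, we show that no sparsity is needed. The main new step constructs a debiasing direction without estimating the dense column.

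## 1 Introduction

Graphical models describe the dependence among many variables through the zero pattern of a precision matrix, and a reported edge should come with a measure of its uncertainty. The transelliptical model [Liu et al., 2012] allows this without Gaussian or moment assumptions. We write $X\sim\mathsf{TE}(\Sigma,\xi;f_1,\dots,f_p)$ if
$$(f_1(X_1),\dots,f_p(X_p))^\top=\xi\,\Sigma^{1/2}U .$$
Here $\Sigma$ is a correlation matrix, $U$ is uniform on the unit sphere, the radius $\xi>0$ is independent of $U$, and the $f_j$ are strictly increasing. All of these are unknown. Our target is $\theta=\Omega_{ab}$, where $\Omega=\Sigma^{-1}$ and $a\ne b$ are given.

The main theorem of Barber and Kolar [2018, Theorem 3.5 and Corollary 3.8] bounds the Kolmogorov distance between the studentized ROCKET estimator and $N(0,1)$ by a multiple of $k\log(p)/\sqrt n+1/p$. It assumes a bounded condition number, $k$-sparsity of both relevant columns of $\Omega$, and a lower bound on the variance of the Hájek projection of Kendall's tau (their Assumption 3.4). We keep the bounded condition number and improve the result in four ways.

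1. Only one column needs to be sparse.
2. The variance assumption is removed.
3. The factor $\log p$ becomes $\log(e+p/n)$. The resulting rate is optimal when $p$ is at least a constant multiple of $n$.
4. When $p=o(n)$, neither column needs to be sparse.

For example, at $p=n\log n$ the requirement on $k$ weakens from $o(\sqrt n/\log n)$ to $o(\sqrt n/\log\log n)$, which is also necessary.

### 1.1 Relationship to literature

Asymptotically normal estimators of precision matrix entries were given by Ren et al. [2015] for Gaussian data and by Janková and van de Geer [2015] for subgaussian data, under $k\log p=o(\sqrt n)$. Besides ROCKET, rank-based procedures include those of Gu et al. [2015], Neykov et al. [2018] and Cai and Zhang [2018]. Our lower bound uses a mixture of the kind introduced by Ren et al. [2015], calibrated to bound the Kolmogorov distance. We also borrow their capped-$\ell_1$ measure of sparsity.

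In linear regression, one sparse nuisance vector is known to suffice [Javanmard and Montanari, 2014, Cai and Guo, 2017, Bradic et al., 2019, 2022]. These results use residuals that have mean zero given the design, a structure that Kendall's tau lacks. In that literature, including Xie and Huang [2026], the benchmark remains $k\log p=o(\sqrt n)$, with lower bounds typically stated for $k\le p^\gamma$, $\gamma<1/2$. To our knowledge, the threshold $k\log(p/n)$ is new even for Gaussian data. For dense linear models with $p/n\in(1,\infty)$, Lu [2026] shows that the minimax rate is slower than root-$n$.

Several ingredients adapt known ideas. Our debiasing direction is built by a thresholded version of the golfing scheme of Gross [2011]. Our screening step is related to iterative hard thresholding [Blumensath and Davies, 2009] and iterated screening [Fan and Lv, 2008], and the two steps are combined in the spirit of double selection [Belloni et al., 2014]. For dense matrices we estimate a polynomial in $\Sigma$ by U-statistics, as do Kong and Valiant [2018] and Chen et al. [2024].

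### 1.2 Notation

For a vector $x$, we write $|x|$, $|x|_1$ and $|x|_\infty$ for its Euclidean, $\ell_1$ and $\ell_\infty$ norms. The vector $P_Jx=x_J$ is $x$ with the entries outside $J$ set to zero. The set $\mathrm{top}_m(x)$ indexes the $m$ entries largest in absolute value (all entries if $m\ge p$), and $|x|_{(m)}=|x_{\mathrm{top}_m(x)}|$. Note that
$$|x_j|\le |x|_{(m)}/\sqrt m\qquad\text{for } j\notin\mathrm{top}_m(x).\tag{1.1}$$

For a random scalar or vector, $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. For a random scalar, $\mathsf{Kol}(Y)=\sup_t|\mathbb P\{Y\le t\}-\Phi(t)|$. Scalar functions act on matrices entrywise, $\circ$ is the entrywise product, and $\langle\cdot,\cdot\rangle$ is the Frobenius inner product. We write $M^\circ$ for $(M+M^\top)/2$ with its diagonal set to zero. Throughout,
$$\ell=\log(e+p/n),\qquad\lambda=\sqrt{\ell/n}.$$
Constants $c,C,n_0$ are positive and depend only on the condition number bound $\kappa$.

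## 2 Preliminaries and method

**Signs and Kendall's tau.** Let $X,X'$ be independent copies and put $s=\operatorname{sign}(X-X')$. Then $s=\operatorname{sign}(\Sigma^{1/2}W)$, where
$$W=\frac{\xi U-\xi'U'}{|\xi U-\xi'U'|}\tag{2.1}$$
is uniform on the sphere by rotation invariance. Hence $s$ has the law of $\operatorname{sign}(Z)$ with $Z\sim N(0,\Sigma)$, and $T=\mathbb E\,ss^\top$ satisfies $\Sigma=\sin(\frac\pi2T)$ [Lindskog et al., 2003].

We use two estimates of $T$. The Kendall matrix $\widehat T$ averages $ss^\top$ over all pairs in a sample. The paired estimate $\widetilde T$ averages $ss^\top$ over $N$ disjoint pairs, and we write $\widetilde\Sigma=\sin(\frac\pi2\widetilde T)$.

### 2.1 An asymptotically normal estimator

Let $u=\Omega e_a$. For any vectors $\hat u,\hat v$, put
$$h=\hat u-u,\qquad \eta=e_b-\Sigma\hat v .$$
Expanding $\eta^\top h$ gives
$$\hat u_b+\hat v_a-\hat v^\top\Sigma\hat u=\theta+\eta^\top h .\tag{2.2}$$
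So $\hat v$ need not be close to $\Omega e_b$. It is enough that $\eta^\top h$ be small.

We compute $\hat u$ and $\hat v$ from $n/4$ observations, as described in Section 3.1. Let $n_1=\lfloor n/2\rfloor$ and $n_2=\lfloor n/24\rfloor$. From the remaining data, compute $\widetilde T$ on $n_2$ pairs and $\widehat T$ on $n_1$ other observations. Define
$$M=\tfrac\pi2\cos(\tfrac\pi2\widetilde T)\circ\hat v\hat u^\top,\qquad
\hat\theta=\hat u_b+\hat v_a-\hat v^\top\widetilde\Sigma\hat u-\langle M,\widehat T-\widetilde T\rangle .\tag{2.3}$$

For the standard error, let $g(x,x')=\operatorname{sign}(x-x')^\top M\operatorname{sign}(x-x')$. Summing over $n_2$ disjoint, unused quadruples $(Y_1,\dots,Y_4)$ of observations, set
$$\widetilde S^2=\frac{2n}{n_1n_2}\sum\big[g(Y_1,Y_3)-g(Y_2,Y_3)\big]\big[g(Y_1,Y_4)-g(Y_2,Y_4)\big],\qquad \hat S^2=\max\{\widetilde S^2,1/n\}.$$
The confidence interval is $\hat\theta\pm z_{\alpha/2}\hat S/\sqrt n$.

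We also use a randomized version whose standard error is a constant $B_0=B_0(\kappa)$:
$$\hat\theta^+=\hat\theta+\varepsilon\sqrt{(B_0^2-\hat S^2)_+/n},$$
where $\varepsilon\sim N(0,1)$ is independent of the data. If $n<n_0$, or if one of the sizes used in the construction is zero, set $\hat\theta=0$ and $\hat S=1$.

## 3 Main results

**Assumption 3.1.** The observations are i.i.d. $\mathsf{TE}(\Sigma,\xi;f_1,\dots,f_p)$ with $p\ge3$, and the condition number of $\Sigma$ is at most a known constant $\kappa\ge2$.

Since $\Sigma$ has unit diagonal, its eigenvalues then lie in $[1/\kappa,\kappa]$.

**Assumption 3.2.** For some $k\ge1$, we have $\sum_j\min\{1,|\Omega_{ja}|/\lambda\}\le k$.

This holds if column $a$ has at most $k$ nonzero entries. It places no sparsity restriction on column $b$, and the procedure does not use the value of $k$.

**Theorem 3.3.** *Under Assumptions 3.1 and 3.2, with the sparse initial estimators of Section 3.1,*
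$$\mathsf{Kol}\Big(\sqrt n\,\frac{\hat\theta-\theta}{\hat S}\Big)\le C\,\frac{k\log(e+p/n)+\sqrt{k\log p}}{\sqrt n},\tag{3.1}$$
$$\mathsf{Kol}\Big(\sqrt n\,\frac{\hat\theta^+-\theta}{B_0}\Big)\le C\,\frac{k\log(e+p/n)}{\sqrt n}.\tag{3.2}$$
*If $k\ell\le\sqrt n$, then also $\mathbb E\hat S\le C$.*

The right side of (3.1) is always at most $Ck\log(p)/\sqrt n$. It has the same order as (3.2) if $k\ge\log n$, or if $p\ge n^{1+\epsilon}$ for a fixed $\epsilon>0$. The coverage of the interval differs from $1-\alpha$ by at most twice the bound.

**Theorem 3.4.** *Under Assumption 3.1 alone, with the dense initial estimators of Section 3.1,*
$$\mathsf{Kol}\big(\sqrt n(\hat\theta-\theta)/\hat S\big)\le C\sqrt{p/n}.$$
*If $p\le cn$, then also $\mathbb E\hat S\le C$.*

To state the lower bound, let $\mathcal P$ be the class of laws satisfying Assumptions 3.1 and 3.2, and define
$$\mathcal E_B(n,p,k)=\inf_{(\check\theta,\check S)}\ \sup_{P\in\mathcal P}\ \mathsf{Kol}\big(\sqrt n(\check\theta-\theta)/\check S\big).$$
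The infimum runs over all possibly randomized statistics with $\check S>0$ and $\sup_{\mathcal P}\mathbb E\check S\le B$. This constraint says that the intervals have root-$n$ length.

**Theorem 3.5.** *For each $B>0$ there are $c_B,C_B>0$ such that, for $n\ge n_0$, $p\ge C_Bn$ and integers $k\ge3$,*
$$\mathcal E_B(n,p,k)\ge c_B\min\{1,\ k\log(p/n)/\sqrt n\}.$$
*The bound already holds over Gaussian laws in which every column of $\Omega$ has at most $k$ nonzero entries.*

Together, the three theorems give the following.

**Corollary 3.6.** *Fix $B$ sufficiently large in terms of $\kappa$. For $n\ge n_0$, $p\ge C_Bn$ and integers $k\ge3$,*
$$\mathcal E_B(n,p,k)\asymp\min\{1,\ k\log(p/n)/\sqrt n\}.$$
*In particular, if $n\to\infty$ and $p/n\to\infty$, then $\mathcal E_B\to0$ if and only if $k\log(p/n)=o(\sqrt n)$. If $p/n\to0$, then $\mathcal E_B\to0$ for every $k$.*

**Remark.** ROCKET's standard error, as defined in the 2017 arXiv version, treats the determinant of the estimated $2\times2$ Schur complement as fixed. This matters when $\Omega_{ab}\neq0$. Suppose that $\Sigma$ is the identity apart from $\Sigma_{ab}=\Sigma_{ba}=r$, and that the initial regression estimates equal their true value, zero. The delta method then gives the studentized ROCKET statistic the limiting standard deviation $(1+r^2)/(1-r^2)$. The estimator (2.3) linearizes $\Omega_{ab}$ itself, so this issue does not arise.

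### 3.1 Initial estimators

Let
$$A=I-\Sigma/\kappa,\qquad\rho=1-\frac1{2\kappa^2},\qquad R=\Big\lceil\frac{\log n}{\log(1/\rho)}\Big\rceil .$$
Then $\|A\|_{\rm op}\le1-\kappa^{-2}<\rho$, $\ \rho/n\le\rho^R\le1/n$, and $u=Au+e_a/\kappa$.

**The sparse case.** For each level $d=0,\dots,R$, put
$$N_d=\lfloor c_1n\rho^{d/8}\rfloor,\qquad m_d=\lfloor c_2n\rho^{d/4}/\ell\rfloor .$$
A *draw at level $d$* is a matrix $\widetilde A=I-\widetilde\Sigma/\kappa$ computed from $N_d$ pairs that have not been used before. We choose $c_1$ so that $2\sum_d(d+2)N_d\le n/4$, which covers all the draws below. We then choose $c_2$ sufficiently small.

*Step 1 (screening).* For $d=R,R-1,\dots,0$, make the following pass. Start from $x_{R+1}=0$. For $i=R,\dots,d$, take a new draw $\widetilde A_i$ at level $i$ and put
$$y_i=\widetilde A_ix_{i+1}+e_a/\kappa,\qquad x_i=P_{V_i}y_i\quad(\text{for } i>d).$$
End the pass by setting $V_d=\mathrm{top}_{m_d}(y_d)$. Only the sets $V_i$ are carried from one pass to the next.

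After the last pass, soft-threshold $y_0$ at $\tau=C_1\sqrt{\log(p)/n}$, with $C_1$ sufficiently large, and keep the $m_R$ largest entries. The result is $\hat u$.

*Step 2 (debiasing direction).* Start from $r_0=e_b$. For $d=0,\dots,R$, take a new draw $\widetilde A_d$ at level $d$ and put
$$z_d=\widetilde A_dr_d,\qquad J_d=V_d\cup\operatorname{supp}(\hat u)\cup\mathrm{top}_{m_d}(z_d),\qquad r_{d+1}=P_{J_d}z_d .$$
Set $\hat v=\kappa^{-1}\sum_{d=0}^Rr_d$.

**Proposition 3.7.** *Suppose that Assumptions 3.1 and 3.2 hold, $k\ell\le\sqrt n$ and $n\ge n_0$. Let $q_0=4\log(np)$. Then $\hat v$ has at most $n$ nonzero entries, and*
$$\|h\|_4\le C\sqrt{\frac{k\log p}{n}},\qquad \big\||\hat u|_1\big\|_4\le C\sqrt k,\qquad\|\hat v\|_{q_0}\le2\kappa,\qquad\max_j\|\eta_j\|_2\le C\lambda,$$
$$\|\eta^\top h\|_2\le C\,\frac{k\ell+\sqrt{k\log p}}{n},\qquad|\mathbb E\,\eta^\top h|\le C\,\frac{k\ell}{n}.$$

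**The dense case.** Compute independent matrices $\widetilde A_1,\dots,\widetilde A_{2R}$, each from $N=\lfloor n/(32R)\rfloor$ pairs, and put
$$\widetilde\Omega=\frac1\kappa\sum_{t=0}^R\ \operatorname*{avg}_{i_1,\dots,i_t\text{ distinct}}\widetilde A_{i_1}\cdots\widetilde A_{i_t},$$
where the term $t=0$ is $I$. With an independent copy $\widetilde\Omega'$, set $\hat u=\widetilde\Omega e_a$ and $\hat v=\widetilde\Omega'e_b$.

**Proposition 3.8.** *Under Assumption 3.1, if $p\le cn$ and $n\ge n_0$, then for all fixed $w,x$,*
$$\|w^\top(\widetilde\Omega-\Omega)x\|_2\le C|w||x|/\sqrt n .$$

## 4 Main technical tools

### 4.1 Sketch of proof for main result

The first step applies to any initial estimators.

**Theorem 4.1.** *Suppose that Assumption 3.1 holds, $n\ge n_0$, and $\hat v$ has at most $n$ nonzero entries. Then $\mathbb E\hat S\le C(1+\mathbb E|\hat u||\hat v|)$, and*
$$\mathsf{Kol}\Big(\sqrt n\frac{\hat\theta-\theta}{\hat S}\Big)\le C\Big[\sqrt n\,\|\eta^\top h\|_2+\frac{1+\big\||\hat u|_1|\hat v|\big\|_2}{\sqrt n}+\|h\|_2^2+\|\eta_a\|_2^2+\|\eta_b\|_2^2\Big].$$

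The second step controls $\eta^\top h$. In Step 2 of Section 3.1, $\eta$ is essentially the sum of nearly centered noise and the entries discarded in passing from $z_d$ to $r_{d+1}$. The discarded entries have size about $\lambda$ by (1.1), whatever the structure of column $b$. They also avoid the screened coordinates, and screening leaves only about $k\lambda$ of the $\ell_1$ mass of $u$ outside those coordinates. The bias is therefore of order $k\lambda^2=k\ell/n$.

### 4.2 Quadratic forms in sign vectors

Assumption 3.1 is in force in this subsection and the next. For a fixed matrix $M$, let $g=s^\top Ms$ and $g_1=\mathbb E[g\mid X]$.

**Lemma 4.2.** *For $q\ge2$, we have $\|g-\mathbb Eg\|_q\le Cq\|M^\circ\|_F$.*

**Lemma 4.3.** *For every law of the radius, $\operatorname{Var}(g_1)\ge\|M^\circ\|_F^2/(2\pi^2\kappa^2)$.*

These lemmas give $\operatorname{Var}(g_1)\ge c\operatorname{Var}(g)$ for all $M$, which is exactly Assumption 3.4 of Barber and Kolar [2018].

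The restriction $p\ge3$ is needed. If $p=2$ and $\xi$ is constant, the inscribed angle theorem shows that the direction of the chord from $U$ to $U'$ is uniform given $U$. Then $g_1$ is constant.

### 4.3 Bounds on $\widetilde\Sigma-\Sigma$

**Lemma 4.4.** *Let $\widetilde\Sigma$ be computed from $N$ pairs. For fixed $M$ and $2\le q\le N$,*
$$\|\langle M,\widetilde\Sigma-\mathbb E\widetilde\Sigma\rangle\|_q\le C\|M\|_F\sqrt{q/N},\qquad\|\mathbb E\widetilde\Sigma-\Sigma\|_{\rm op}\le C/N .$$
*In particular, for fixed $w,x$,*
$$\|w^\top(\widetilde\Sigma-\Sigma)x\|_q\le C|w||x|\sqrt{q/N}.\tag{4.1}$$

No $\ell_1$ norms appear, because $\widetilde\Sigma$ is exactly affine in each summand of $\widetilde T$.

## 5 Discussion

We have determined the optimal accuracy of the normal approximation for root-$n$ inference on $\Omega_{ab}$ whenever $p/n$ exceeds a constant. The rate is the same for transelliptical laws with one sparse column as for Gaussian laws with all columns sparse.

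Three limitations remain. First, when $p\asymp n$ we prove that $k=o(\sqrt n)$ suffices, but we do not locate the value of $p/n$ at which sparsity becomes necessary. Second, the procedure needs $\kappa$ and must be told which column is sparse. Third, it relies heavily on sample splitting. We make no claim about the constant in the interval's length or about performance at moderate sample sizes.

## References

Barber, R. F. and Kolar, M. (2018). ROCKET: Robust confidence intervals via Kendall's tau for transelliptical graphical models. *Ann. Statist.* 46. arXiv:1502.07641.

Belloni, A., Chernozhukov, V. and Hansen, C. (2014). Inference on treatment effects after selection among high-dimensional controls. *Rev. Econ. Stud.* 81.

Blumensath, T. and Davies, M. (2009). Iterative hard thresholding for compressed sensing. *Appl. Comput. Harmon. Anal.* 27.

Bradic, J., Chernozhukov, V., Newey, W. and Zhu, Y. (2019). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.

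Bradic, J., Fan, J. and Zhu, Y. (2022). Testability of high-dimensional linear models with nonsparse structures. *Ann. Statist.* 50.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.

Cai, T. T. and Zhang, L. (2018). High-dimensional Gaussian copula regression: adaptive estimation and statistical inference. *Statist. Sinica* 28.

Callaert, H. and Janssen, P. (1978). The Berry–Esseen theorem for U-statistics. *Ann. Statist.* 6.

Chen, X., Liu, L. and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. *J. R. Stat. Soc. B* 70.

Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* 57.

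Gu, Q., Cao, Y., Ning, Y. and Liu, H. (2015). Local and global inference for high dimensional Gaussian copula graphical models. arXiv:1502.02347.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

Janková, J. and van de Geer, S. (2015). Confidence intervals for high-dimensional inverse covariance estimation. *Electron. J. Stat.* 9.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.

Lindskog, F., McNeil, A. and Schmock, U. (2003). Kendall's tau for elliptical distributions. In *Credit Risk*, 149–156.

Liu, H., Han, F. and Zhang, C.-H. (2012). Transelliptical graphical models. *NIPS*.

Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.

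Neykov, M., Ning, Y., Liu, J. S. and Liu, H. (2018). A unified theory of confidence regions and testing for high-dimensional estimating equations. *Statist. Sci.* 33.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Lecture Notes in Math.* 1206.

Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.* 43.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18.

Wegkamp, M. and Zhao, Y. (2016). Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas. *Bernoulli* 22.

Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

## A Sign vectors

Replacing $M$ by $M^\circ$ changes $g$ only by a constant. In A.1 and A.2 we therefore assume $M=M^\circ$.

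### A.1 Proof of Lemma 4.2

We use the covariance splitting of Barber and Kolar [2018, Lemma 4.5]. Write $\kappa\Sigma=I+LL^\top$, so that $\|L\|_{\rm op}\le\kappa$. We may take $s=\operatorname{sign}(G+LY)$, with $G,Y$ independent standard Gaussian vectors. Given $Y$, the signs are independent with mean $\mu=\psi(LY)$, where $\psi=2\Phi-1$ is odd and 1-Lipschitz.

The Gaussian Poincaré inequality, applied to each row of $M$, gives $\mathbb E|M\mu|^2\le\kappa^2\|M\|_F^2$. Also, $|M\mu|$ is a $\kappa\|M\|_F$-Lipschitz function of $Y$. Gaussian concentration therefore gives $\|M\mu\|_q\le C\sqrt q\,\|M\|_F$. Now decompose
$$g=(s-\mu)^\top M(s-\mu)+2\mu^\top M(s-\mu)+\mu^\top M\mu .$$

The first two terms are centered given $Y$. The first has $L^q$ norm at most $Cq\|M\|_F$ by the Hanson–Wright inequality for independent bounded variables [Rudelson and Vershynin, 2013]. The second has $L^q$ norm at most $C\sqrt q\,\|M\mu\|_q$ by Hoeffding's inequality.

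For the third, use the Gaussian inequality $\|F(Y)-\mathbb EF(Y)\|_q\le C\sqrt q\,\|\nabla F(Y)\|_q$ [Pisier, 1986]. The gradient of $\mu^\top M\mu$ has norm at most $2\kappa|M\mu|$, which completes the proof. ∎

### A.2 Proof of Lemma 4.3

Let $W$ be as in (2.1), and put $\alpha=\mathbb E\langle U,W\rangle^2$, $t=\langle U,U'\rangle$ and $\omega=2\xi\xi'/(\xi^2+\xi'^2)\le1$. Then
$$1-\langle U,W\rangle^2=\frac{\xi'^2(1-t^2)}{\xi^2+\xi'^2-2\xi\xi't}.$$
Add the same identity with the two observations exchanged. Since $t$ is symmetric and independent of $\omega$,
$$2(1-\alpha)=\mathbb E\frac{1-t^2}{1-\omega t}=\mathbb E\frac{1-t^2}{1-\omega^2t^2}\le1 .$$
So $\alpha\ge1/2$. By orthogonal invariance,
$$\mathbb E[UU^\top\mid W]=\alpha WW^\top+\frac{1-\alpha}{p-1}(I-WW^\top).$$
Hence, for symmetric $H$ with trace zero,
$$\mathbb E[U^\top HU\mid W]=\gamma\,W^\top HW,\qquad\gamma=\frac{p\alpha-1}{p-1}\ge\frac{p-2}{2(p-1)}\ge\frac14 .\tag{A.1}$$

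Write $g=\Gamma(W)$, where $\Gamma(w)=\operatorname{sign}(\Sigma^{1/2}w)^\top M\operatorname{sign}(\Sigma^{1/2}w)$ is invariant under scaling. Let $H_0=\Sigma^{-1/2}M\Sigma^{-1/2}$, and let $H=H_0-(\operatorname{tr}H_0/p)I$.

For small $\epsilon$, the matrix $\Sigma+\epsilon M$ is a correlation matrix. Thus, for $Y_\epsilon\sim N(0,I+\epsilon H_0)$,
$$\mathbb E\,\Gamma(Y_\epsilon)=\frac2\pi\sum_{j,l}M_{jl}\arcsin(\Sigma_{jl}+\epsilon M_{jl}).$$
The derivative at zero is at least $\frac2\pi\|M\|_F^2$. Differentiating the Gaussian density instead, and using the independence of $|Y_0|$ and $Y_0/|Y_0|$, the same derivative equals
$$\tfrac12\mathbb E\big[\Gamma(Y_0)(Y_0^\top H_0Y_0-\operatorname{tr}H_0)\big]=\tfrac p2\,\mathbb E[\Gamma(W)\,W^\top HW].$$
Together with (A.1), this gives
$$\operatorname{Cov}(g_1,U^\top HU)=\mathbb E[g\,U^\top HU]=\gamma\,\mathbb E[\Gamma(W)W^\top HW]\ge\frac{\|M\|_F^2}{\pi p}.$$
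Finally,
$$\operatorname{Var}(U^\top HU)=\frac{2\|H\|_F^2}{p(p+2)}\le\frac{2\kappa^2\|M\|_F^2}{p^2},$$
and the Cauchy–Schwarz inequality proves the lemma. ∎

### A.3 Proof of Lemma 4.4

Let $s_1,\dots,s_N$ be the sign vectors and put $\omega=\pi/(2N)$. Since $s_{ij}s_{il}=\pm1$,
$$\widetilde\Sigma_{jl}=\operatorname{Im}\prod_{i=1}^N(\cos\omega+\mathrm i\,s_{ij}s_{il}\sin\omega).$$
Each factor and its expectation have modulus at most one. The $i$th Doob martingale difference of $\langle M,\widetilde\Sigma\rangle$ is therefore
$$\sin\omega\,\langle M\circ Q_i,\ s_is_i^\top-T\rangle,$$
where $Q_i$ depends only on $s_1,\dots,s_{i-1}$ and has entries in $[-1,1]$. By Lemma 4.2, these differences are conditionally subexponential at scale $C\|M\|_F/N$. Bernstein's inequality for martingales bounds the $L^q$ norm of their sum by $C\|M\|_F(\sqrt{q/N}+q/N)$. This proves the first claim.

Next, $\mathbb E\widetilde\Sigma_{jl}=\phi(T_{jl})$ for the odd polynomial
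$$\phi(z)=\frac{(\cos\omega+\mathrm iz\sin\omega)^N-(\cos\omega-\mathrm iz\sin\omega)^N}{2\mathrm i}.$$
On the complex disc $|z|\le2$, we have $\cos\omega+\mathrm iz\sin\omega=e^{\mathrm iz\omega}+O(N^{-2})$, and hence $|\phi(z)-\sin(\pi z/2)|\le C/N$. Cauchy's estimate gives
$$\mathbb E\widetilde\Sigma-\Sigma=\sum_{r\ge1}a_rT^{\circ r},\qquad|a_r|\le C2^{-r}/N .$$

Entrywise multiplication by a correlation matrix does not increase the operator norm, so $\|T^{\circ r}\|_{\rm op}\le\|T\|_{\rm op}$. Moreover, $T=\frac2\pi\arcsin\Sigma$ is a convex combination of the matrices $\Sigma^{\circ r}$, $r\ge1$. Thus $\|T\|_{\rm op}\le\kappa$, as in Wegkamp and Zhao [2016]. The second claim follows. ∎

## B Proof of main results

We use the elementary bound
$$\sup_x|\Phi(\alpha x)-\Phi(x)|=\sup_x|\Phi(x/\alpha)-\Phi(x)|\le C|\alpha-1|,\qquad\alpha>0.\tag{B.1}$$

### B.1 Proof of Theorem 4.1

**Decomposition.** By (2.2) and (2.3),
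$$\hat\theta-\theta=-\langle M,\widehat T-T\rangle+D,\qquad D=\eta^\top h+D',$$
where, with $\Delta=T-\widetilde T$,
$$D'=\hat v^\top\big[\Sigma-\widetilde\Sigma-\tfrac\pi2\cos(\tfrac\pi2\widetilde T)\circ\Delta\big]\hat u .$$
By Taylor's theorem, the $(j,l)$ entry in brackets is at most $C(|\Sigma_{jl}|+|\Delta_{jl}|)\Delta_{jl}^2$ in absolute value. We have $\|\Delta_{jl}\|_6\le C/\sqrt n$, $\sum_j|\hat v_j\Sigma_{jl}|\le\kappa|\hat v|$ and $|\hat v|_1\le\sqrt n|\hat v|$. Since $\Delta$ is independent of $(\hat u,\hat v)$,
$$\|D'\|_2\le C\big\||\hat u|_1|\hat v|\big\|_2/n .\tag{B.2}$$

**The linear term.** Let $\mathcal G$ be generated by $\hat u,\hat v,\widetilde T$. Given $\mathcal G$, the statistic $\langle M,\widehat T\rangle$ is a U-statistic with kernel $g$. Put $S^2=4(n/n_1)\operatorname{Var}(g_1\mid\mathcal G)$. Lemmas 4.2 and 4.3 give
$$S\asymp\|M^\circ\|_F\le C|\hat u||\hat v|.$$

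Callaert and Janssen [1978] bound the Kolmogorov distance between $\sqrt{n_1}\langle M,\widehat T-T\rangle/(2\sqrt{\operatorname{Var}g_1})$ and $N(0,1)$ by
$$C\,\mathbb E|g-\mathbb Eg|^3\,(\operatorname{Var}g_1)^{-3/2}\,n_1^{-1/2}.$$
By the same two lemmas, this is at most $C/\sqrt n$. Hence
$$\text{given }\mathcal G,\ \ \sqrt n(\hat\theta-\theta)\text{ is within }C/\sqrt n\text{ of }N(\sqrt nD,S^2)\text{ in Kolmogorov distance.}\tag{B.3}$$
This also holds when $S=0$, because $g$ is then constant. Conditioning further on $\hat S$ changes nothing, since the quadruples are independent of $\widehat T$.

**The variance estimate.** Given $\mathcal G$, each summand of $\widetilde S^2$ has mean $2\operatorname{Var}(g_1\mid\mathcal G)$, and by Lemma 4.2 its variance is at most $CS^4$. Therefore
$$\mathbb E\big[|\hat S^2-S^2|\ \big|\ \mathcal G\big]\le CS^2/\sqrt n+1/n .\tag{B.4}$$
The bound on $\mathbb E\hat S$ follows.

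**A lower bound on $S$.** Consider the event
$$|\eta_a|\le\frac1{8\kappa^2},\qquad|\eta_b|\le\frac1{8\kappa^2},\qquad |h|\le\frac1{16\kappa^2}.$$
Its complement has probability at most $C\delta$, where $\delta=\|h\|_2^2+\|\eta_a\|_2^2+\|\eta_b\|_2^2$. On the event, $|\hat v|\ge|(\Sigma\hat v)_b|/\kappa\ge1/(2\kappa)$. Put
$$w=\hat v_au+u_a\hat v-2u_a\hat v_ae_a,$$
and define $\hat w$ in the same way with $\hat u$ in place of $u$. Then $w_a=\hat w_a=0$ and $|w-\hat w|\le2|\hat v||h|$.

Using $\Sigma u=e_a$ and $\Sigma_{aa}=1$, we find
$$(\Sigma w)_a=-(2u_a-1)\hat v_a-u_a\eta_a .$$
Since $u_a=\Omega_{aa}\ge1$, this gives $|\hat v_a|\le\kappa|w|+|\eta_a|$. Also $u_a\hat v=w+\hat v_a(2u_ae_a-u)$, and $|2u_ae_a-u|=|u|\le\kappa$. Thus
$$|\hat v|\le2\kappa^2|w|+\kappa|\eta_a|\le2\kappa^2|\hat w|+|\hat v|/2,$$
so $|\hat w|\ge1/(8\kappa^3)$.

For $l\ne a$, we have $M^\circ_{al}=\frac\pi4\cos(\frac\pi2\widetilde T_{al})\hat w_l$, and $\cos(\frac\pi2T_{al})=(1-\Sigma_{al}^2)^{1/2}\ge\kappa^{-1/2}$. Given $(\hat u,\hat v)$, the mean of $\sum_l\hat w_l^2\Delta_{al}^2$ is at most $C|\hat w|^2/n$. By Markov's inequality, $\|M^\circ\|_F\ge c|\hat w|$ except with conditional probability $C/n$. We conclude that
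$$\mathbb P\{S<c\}\le C(\delta+1/n).$$

**Conclusion.** On $\{S\ge c\}$, (B.1) and (B.3) give
$$\Big|\mathbb P\big\{\sqrt n(\hat\theta-\theta)\le t\hat S\ \big|\ \mathcal G,\hat S\big\}-\Phi(t)\Big|\le C\big(n^{-1/2}+\sqrt n|D|+|\hat S^2/S^2-1|\big).$$
Take expectations and apply (B.2) and (B.4). ∎

### B.2 Proof of Theorem 3.3

We may assume $n\ge n_0$ and $k\ell\le\sqrt n$, as otherwise the claims are trivial. Since $\log p\le\ell+\log n$, we have
$$k\log(p)/n\le Ck\ell/\sqrt n .\tag{B.5}$$
Proposition 3.7 and the Cauchy–Schwarz inequality give $\||\hat u|_1|\hat v|\|_2\le C\sqrt k$. Substituting these bounds in Theorem 4.1 proves (3.1) and $\mathbb E\hat S\le C$.

For (3.2), recall that $S\le C|\hat u||\hat v|$. For $B_0$ large enough, Markov's inequality gives
$$\mathbb P\{S>B_0\}\le\mathbb P\{|h|>1\}+\mathbb P\{|\hat v|>2e\kappa\}\le\|h\|_2^2+e^{-q_0}\le Ck\ell/\sqrt n .$$
By (B.3), given $\mathcal G$ and $\hat S$, the variable $\sqrt n(\hat\theta^+-\theta)$ is within $C/\sqrt n$ of $N(\sqrt nD,\sigma^2)$ in Kolmogorov distance, where $\sigma^2=S^2+(B_0^2-\hat S^2)_+$. On $\{S\le B_0\}$ we have $|\sigma^2-B_0^2|\le|\hat S^2-S^2|$. By (B.1) and (B.4),
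$$\big|\mathbb P\{\sqrt n(\hat\theta^+-\theta)\le tB_0\}-\mathbb E\,\Phi(t-\sqrt nD/B_0)\big|\le Ck\ell/\sqrt n .$$

A second-order Taylor expansion gives
$$|\mathbb E\,\Phi(t-\sqrt nD/B_0)-\Phi(t)|\le C(\sqrt n|\mathbb ED|+n\mathbb ED^2).$$
By Proposition 3.7 and (B.2), $|\mathbb ED|\le Ck\ell/n$ and $n\mathbb ED^2\le C(k^2\ell^2+k\log p)/n$. With (B.5), this proves (3.2). ∎

### B.3 Proof of Theorem 3.4

We may assume $p\le cn$ and $n\ge n_0$. Note that $\eta=-\Sigma(\widetilde\Omega'-\Omega)e_b$ is independent of $h$. Proposition 3.8 gives
$$\|h\|_2\le C\sqrt{p/n},\qquad\|\eta_j\|_2\le C/\sqrt n,\qquad\|\eta^\top h\|_2\le C\|h\|_2/\sqrt n .$$
It also gives $\|\hat u\|_2,\|\hat v\|_2\le C$, so $\||\hat u|_1|\hat v|\|_2\le C\sqrt p$ by independence. Now apply Theorem 4.1. ∎

## C Accuracy of the initial estimators

### C.1 Proof of Proposition 3.7

Let $K=\{j:|u_j|>\lambda\}$. Assumption 3.2 gives
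$$\#K\le k,\qquad|u_{K^c}|_1\le k\lambda,\qquad|u_{K^c}|\le\sqrt k\lambda .$$
Since $m_R\asymp n^{3/4}/\ell$ and $k\ell\le\sqrt n$, we have $k\le m_R\le m_d$. For small $c_2$, we also have $m_d\le N_d$, $\lambda^2\le1/m_d$ and $1+3\sum_dm_d\le n$. Because $\#J_d\le3m_d$, the last inequality shows that $\hat v$ has at most $n$ nonzero entries.

**Contraction.** We claim that for a draw $\widetilde A$ at level $d$, a fixed $x$, and $2\le q\le q_0$,
$$\big\||\widetilde Ax|_{(3m_d)}\big\|_q\le\rho|x| .\tag{C.1}$$
Put $m=3m_d$ and $Q=m\log(15(1+p/m))$. Taking a $1/2$-net on each support gives a set $\mathcal N$ of at most $e^Q$ unit vectors such that $|z|_{(m)}\le2\max_{w\in\mathcal N}|w^\top z|$ for all $z$.

We have $Q\ge m_d\ell\ge cn^{3/4}\ge q_0$. The definitions of $m_d$ and $N_d$ also give
$$Q/N_d\le C(c_2/c_1)\,\rho^{d/8}\,(1+d+\log(1/c_2)).$$
This tends to zero with $c_2$, uniformly in $d$. By (4.1),
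$$\big\||(\widetilde A-A)x|_{(m)}\big\|_Q\le2e\max_{w\in\mathcal N}\|w^\top(\widetilde A-A)x\|_Q\le C\sqrt{Q/N_d}\,|x|\le\frac{|x|}{2\kappa^2}.$$
Since $\|A\|_{\rm op}\le1-\kappa^{-2}$, (C.1) follows.

**Screening.** Define the noiseless iterates
$$\bar x_{R+1}=0,\qquad\bar y_d=A\bar x_{d+1}+e_a/\kappa,\qquad\bar x_d=P_{V_d}\bar y_d,$$
and put $\beta_d=|\bar x_d-u|$. Then $|\bar y_d-u|\le\rho\beta_{d+1}$.

Consider pass $d$, and condition on $V_R,\dots,V_{d+1}$. These sets are independent of the draws in this pass. For $2\le q\le q_0$, (C.1) gives $\|x_i\|_q\le\rho\|x_{i+1}\|_q+1/\kappa$. Hence $\|x_i\|_q\le2\kappa$, and likewise $\||y_d|_{(m_d)}\|_q\le2\kappa$. Furthermore,
$$\nu_d:=y_d-\bar y_d=\sum_{i=d}^R(AP_{V_{d+1}})\cdots(AP_{V_i})\,(\widetilde A_i-A)x_{i+1},$$
where the product is $I$ for $i=d$. The product is fixed under the conditioning and has norm at most $\rho^{i-d}$. So (4.1) gives, for every coordinate $j$,
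$$\|(\nu_d)_j\|_q\le C\sum_{i\ge d}\rho^{i-d}\sqrt{q/N_i}\le C\sqrt{q/N_d}.\tag{C.2}$$

With $V=V_d$, we have the identity
$$\bar x_d-u=P_{V\cup K}(\bar y_d-u)+P_{K\setminus V}\,\nu_d-P_{K\setminus V}\,y_d-P_{(K\cup V)^c}\,u .$$
By (1.1), the third term has norm at most $\sqrt{k/m_d}\,|y_d|_{(m_d)}$. Taking unconditional $L^4$ norms gives
$$\|\beta_d\|_4\le\rho\|\beta_{d+1}\|_4+C\sqrt{k/m_d}.$$
Since $\beta_{R+1}\le\kappa$, iteration yields
$$\|\beta_d\|_4\le C\big(\rho^{R-d}+\sqrt{k/m_d}\big).\tag{C.3}$$
As $\bar x_d$ vanishes outside $V_d$, we have $|u_{V_d^c}|_1\le\sqrt k\beta_d+k\lambda$. Therefore
$$\big\||u_{V_d^c}|_1\big\|_2\le C\big(\sqrt k\,\rho^{R-d}+k/\sqrt{m_d}\big).\tag{C.4}$$

**The estimator $\hat u$.** Let $z$ be the result of soft-thresholding $y_0$, and write $\nu=\nu_0$. Soft-thresholding is 1-Lipschitz. If $|\nu_j|\le\tau$, it maps $u_j+\nu_j$ to within $\min\{|u_j|,2\tau\}$ of $u_j$. Thus
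$$|z_j-u_j|\le|(\bar y_0-u)_j|+(|\nu_j|-\tau)_++\min\{|u_j|,2\tau\}.$$
Take $q=4\log p$ in (C.2), and choose $C_1$ so that $\|\nu_j\|_q\le\tau/e$. Then
$$\mathbb E(|\nu_j|-\tau)_+^4\le\tau^{4-q}\,\mathbb E|\nu_j|^q\le\tau^4p^{-4}.$$
With (C.3) and $\ell\le2\log p$, this gives
$$\|z-u\|_4\le\|\beta_1\|_4+\tau+\sqrt k(2\tau+\lambda)\le C\sqrt{k\log(p)/n}.$$

Since $\hat u$ is a best $m_R$-term approximation of $z$ and $\#K\le m_R$, we have $|h|\le2|z-u|+|u_{K^c}|$. This proves the bound on $\|h\|_4$. The bound on $|\hat u|_1$ follows from $|\hat u|_1\le|u|_1+\sqrt{m_R}|h|$, together with $|u|_1\le C\sqrt k$ and $m_R\log p\le Cn$.

**The direction $\hat v$.** Condition on all of Step 1. By (C.1), $\|r_d\|_q\le\rho^d$ for $2\le q\le q_0$, so $\|\hat v\|_{q_0}\le2\kappa$. Put
$$w_d=z_d-r_{d+1},\qquad\zeta_d=(\widetilde A_d-A)r_d .$$
Then $Ar_d=r_{d+1}+w_d-\zeta_d$. Since $\Sigma\hat v=\sum_d(r_d-Ar_d)$, the sum telescopes:
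$$\eta=r_{R+1}+\sum_{d=0}^Rw_d-\sum_{d=0}^R\zeta_d .\tag{C.5}$$
By (1.1), (C.1) and Lemma 4.4, for every fixed $x$,
$$\big\||w_d|_\infty\big\|_2\le\frac{\rho^d}{\sqrt{m_d}},\qquad\|x^\top\zeta_d\|_2\le\frac{C\rho^d|x|}{\sqrt{N_d}},\qquad|\mathbb E\,x^\top\zeta_d|\le\frac{C\rho^d|x|}{N_d}.$$
Taking $x=e_j$ and summing over $d$ gives $\|\eta_j\|_2\le C\lambda$.

The vector $w_d$ vanishes on $V_d\cup\operatorname{supp}(\hat u)$, so $w_d^\top h=-w_d^\top u_{V_d^c}$. Removing the conditioning and using (C.4),
$$\sum_d\|w_d^\top h\|_2\le C\sum_d\Big(\rho^R\sqrt{k/m_d}+\frac{k\rho^d}{m_d}\Big)\le C\,\frac{k\ell}{n}.$$
The vector $h$ is fixed given Step 1, so taking $x=h$ gives
$$\sum_d\|\zeta_d^\top h\|_2\le\frac{C\|h\|_2}{\sqrt n},\qquad\sum_d|\mathbb E\,\zeta_d^\top h|\le\frac Cn .$$
Finally, $\|r_{R+1}^\top h\|_2\le C/n$. Substituting into (C.5) proves the two bounds on $\eta^\top h$. ∎

### C.2 Proof of Proposition 3.8

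Write $\widetilde A_i=\bar A+E_i$, with $\bar A=\mathbb E\widetilde A_i$. By Lemma 4.4, $\|\bar A-A\|_{\rm op}\le C/N$, so $\|\bar A\|_{\rm op}\le\rho$ for $n\ge n_0$. Comparing $\mathbb E\widetilde\Omega=\kappa^{-1}\sum_{t\le R}\bar A^t$ with $\Omega=\kappa^{-1}\sum_{t\ge0}A^t$ gives
$$\|\mathbb E\widetilde\Omega-\Omega\|_{\rm op}\le C\log(n)/n .$$

Let $w,x$ be unit vectors. For $r\ge1$ and nonnegative integers $\mathbf j=(j_0,\dots,j_r)$ with sum $|\mathbf j|$, define the multilinear form
$$\mathcal T(F_1,\dots,F_r)=w^\top\bar A^{j_0}F_1\bar A^{j_1}\cdots F_r\bar A^{j_r}x .$$
Let $\mathcal T_s$ be its symmetrization, and let $|\mathcal T_s|$ be the Euclidean norm of the coefficient tensor of $\mathcal T_s$. Expanding the products in $\widetilde\Omega$ gives
$$\kappa\,w^\top(\widetilde\Omega-\mathbb E\widetilde\Omega)x=\sum_{r\ge1,\ r+|\mathbf j|\le R}U_{r,\mathbf j},\qquad U_{r,\mathbf j}=\binom{2R}{r}^{-1}\sum_{i_1<\dots<i_r}\mathcal T_s(E_{i_1},\dots,E_{i_r}).$$

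The summands of $U_{r,\mathbf j}$ are centered and uncorrelated. By Lemma 4.4, the covariance operator of $E_i$ has norm at most $C/N$. Since $\binom{2R}r\ge R^r/r!$ and $RN\ge cn$,
$$\mathbb EU_{r,\mathbf j}^2\le(C/n)^r\,r!\,|\mathcal T_s|^2 .$$

To control the factorial, let $G$ be a $p\times p$ matrix of independent standard normal variables, and put $F(G)=\mathcal T(G,\dots,G)$. The component of $F$ of Hermite degree $r$ has variance $r!|\mathcal T_s|^2$. The Gaussian Poincaré inequality and the standard moment bound for $\|G\|_{\rm op}$ therefore give
$$r!\,|\mathcal T_s|^2\le\mathbb E|\nabla F|^2\le r^2\rho^{2|\mathbf j|}\,\mathbb E\|G\|_{\rm op}^{2r-2}\le r^2\rho^{2|\mathbf j|}\big(C(p+r)\big)^{r-1}.$$
Since $\sum_{\mathbf j}\rho^{|\mathbf j|}\le(1-\rho)^{-r-1}$,
$$\sum_{r,\mathbf j}\|U_{r,\mathbf j}\|_2\le\frac C{\sqrt n}\sum_{r\ge1}r\Big(\frac{C(p+R)}n\Big)^{(r-1)/2}.$$
The series is bounded when $p\le cn$ and $n\ge n_0$. ∎

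## D Proof of the lower bound

Take $C_B\ge e^2$, and put
$$t=\min\{\tfrac12\log(p/n),\sqrt n\}\ge1,\qquad m=\min\{k-2,\lfloor\sqrt n/t\rfloor\},\qquad\delta=\frac{mt}{\sqrt n},\qquad\mu^2=\frac t{4n}.$$
Then $c\min\{1,k\log(p/n)/\sqrt n\}\le\delta\le1$.

**The two hypotheses.** Let $P_0$ be the law of the sample under $N(0,I)$, for which $\theta=0$. Let $z=e_a+e_b$. For an $m$-subset $K$ of the coordinates other than $a,b$, put
$$H_K=\mu(z\mathbf 1_K^\top+\mathbf 1_Kz^\top).$$
The matrix $I+H_K$ has unit diagonal, and $\|H_K\|_{\rm op}^2=2m\mu^2\le1/(2\sqrt n)$. Its condition number is therefore at most $2$ for $n\ge n_0$. Every column of its inverse has at most $m+2\le k$ nonzero entries. Taking the Schur complement shows that the $(a,b)$ entry of the inverse is
$$\theta_1=\frac{m\mu^2}{1-2m\mu^2}\ge\frac{\delta}{4\sqrt n}.$$
Let $P_1$ be the mixture of the sample laws under $N(0,I+H_K)$, with $K$ uniform.

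**Their distance.** Let $K,K'$ be independent and let $J=\#(K\cap K')$. The only possibly nonzero eigenvalue of $H_KH_{K'}$ is $2\mu^2J$, with multiplicity two. A Gaussian integral gives
$$1+\chi^2(P_1\|P_0)=\mathbb E\det(I-H_KH_{K'})^{-n/2}=\mathbb E(1-2\mu^2J)^{-n}\le\mathbb Ee^{tJ}.$$
The hypergeometric moment generating function is at most the binomial one [Hoeffding, 1963, Theorem 4]. Hence
$$\mathbb Ee^{tJ}\le\exp\Big(\frac{m^2e^t}{p-2}\Big)\le\exp\big(2\delta^2\sqrt{n/p}\big).$$
The last exponent is at most one, so $\mathrm{TV}(P_0,P_1)\le\delta(n/p)^{1/4}$.

**Conclusion.** Suppose that $(\check\theta,\check S)$ has $\mathbb E_0\check S\le B$ and Kolmogorov error at most $\epsilon$ under all the laws above. We may assume $\epsilon\le1/20$. Put
$$Y_0=\frac{\sqrt n\,\check\theta}{\check S},\qquad Y_1=\frac{\sqrt n(\check\theta-\theta_1)}{\check S}.$$
Both $\mathbb E_0\Phi(Y_0)$ and $\mathbb E_1\Phi(Y_1)$ lie within $\epsilon$ of $1/2$. Therefore
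$$\mathbb E_0[\Phi(Y_0)-\Phi(Y_1)]\le2\epsilon+\delta(n/p)^{1/4}.$$

The integrand is nonnegative. The event $\{|Y_0|\le2,\ \check S\le2B\}$ has $P_0$-probability at least $0.85-0.5=0.35$, and on it $Y_0-Y_1\ge\delta/(8B)$. The left side is thus at least $0.35\,\Phi'(3)\min\{1,\delta/(8B)\}$.

Choosing $C_B$ large makes $\delta(n/p)^{1/4}$ at most half of this quantity. We conclude that $\epsilon\ge c_B\delta$, which proves Theorem 3.5. ∎
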